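\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\ksertw}{\textsf{$k$-ServerTW}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\mov}{\mathsf{move}}
\newcommand{\miss}{\mathsf{miss}}
\newcommand{\spells}{\mathsf{spells}}
\newcommand{\near}{\mathsf{near}}
\newcommand{\Open}{\textsc{Open}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{The Price of Time-Windows for $k$-Server}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $k$-server problem with time-windows, each request must be visited by a server between its arrival and its deadline. We show that on every $n$-point metric space this problem has a randomized algorithm with competitive ratio $O(\log k\,\log n\,(\log\log n)^2)$. The bound does not depend on the aspect ratio $\Delta$, and it is optimal up to the factor $(\log\log n)^2$ when $k$ is polynomial in $n$. The previous bound, due to Gupta, Kumar and Panigrahi (FOCS 2021), was a high-degree polynomial in $\log n$ and $\log\Delta$.

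They asked whether the ratio can be made polylogarithmic in $k$ alone. We show that it cannot be bounded by any function of $k$: for every $k$, even $k=1$, there are $n$-point metrics on which it is $\Omega((\log n)^{1/3})$. Our upper bound technique also gives a randomized $O(\log^2 D)$-competitive algorithm for multi-level aggregation with deadlines on trees of depth $D$.
\end{abstract}

\section{Introduction}

In the $k$-server problem~\cite{MMS90}, requests arrive online at points of a metric space. Each must be visited at once by one of $k$ servers, and the cost is the distance traveled. Recent preprints settle its worst-case competitive ratio: it is $k$ for deterministic algorithms~\cite{CKZ26}, and $O(\log^2k)$ for randomized ones~\cite{OAI26}, matching the lower bound of~\cite{BCR23}. Neither bound depends on the size of the metric.

Much less is known for \emph{$k$-server with time-windows} (\ksertw), where a request arrives with a deadline and may be visited at any time until then. Azar, Ganesh, Ge and Panigrahi~\cite{AGGP17} obtained a ratio of $O(k\operatorname{poly}\log n)$. Gupta, Kumar and Panigrahi~\cite{GKP21} obtained $\operatorname{poly}\log(n\Delta)$, where $\Delta$ is the aspect ratio. On a hierarchically well-separated tree (HST), their bound has degree at least eight in the height of the tree. We know of no later improvement for general metrics and general $k$.

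Our first result removes $\Delta$ and brings the ratio close to that of ordinary $k$-server. (In asymptotic bounds, every logarithm is taken to be at least $1$.)

\begin{theorem}[General Metrics]\label{thm:main}
On every $n$-point metric space, \ksertw{} has a randomized $O(\log k\,\log n\,(\log\log n)^2)$-competitive algorithm.
\end{theorem}

Every $n$-point metric embeds into a random HST that dominates it and has expected stretch $O(\log n)$~\cite{FRT04}. So Theorem~\ref{thm:main} is a consequence of the next bound.

\begin{theorem}[HSTs]\label{thm:hst}
On every HST with $n$ leaves, \ksertw{} has a randomized $O(\log k\,(\log\log n)^2)$-competitive algorithm.
\end{theorem}

Theorem~\ref{thm:hst} is optimal up to $(\log\log n)^2$, since $\Omega(\log k)$ is necessary on every metric with more than $k$ points~\cite{BCR23}. One would now like to prove that time-windows cost nothing in any metric, that is, to get $O(\log^2k)$. Gupta, Kumar and Panigrahi ask for $\operatorname{poly}\log k$, and they note that no super-constant lower bound is known for $k=1$. We show that both goals are unattainable.

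\begin{theorem}[Lower Bound]\label{thm:lb}
For all $1\le k<n$, there is an $n$-point metric space on which every randomized algorithm for \ksertw{} has competitive ratio $\Omega(\log^2k+(\log n)^{1/3})$.
\end{theorem}

The first term is from~\cite{BCR23}, and the second is new. Thus the worst-case ratio is $(\log n)^{\Theta(1)}$ for every $k$. For $k=n^{\Omega(1)}$ it is $\log^2n$ up to a factor $(\log\log n)^2$.

The main lemma behind Theorem~\ref{thm:hst} holds on arbitrary trees. It therefore also applies to multi-level aggregation with deadlines, where the best previous ratio in terms of the depth was linear~\cite{BFNT17,ACKPZ26}.

\begin{corollary}[Aggregation]\label{cor:mla}
Multi-level aggregation with deadlines on trees of depth $D$ has a randomized $O(\log^2D)$-competitive algorithm.
\end{corollary}

Our upper bounds use the minimax theorem, so they bound the competitive ratio and say nothing about running time. Theorems~\ref{thm:main} and~\ref{thm:hst} use the tree allocation of the preprint~\cite{OAI26}, in the form stated in \S\ref{sec:base}. Theorem~\ref{thm:lb} and Corollary~\ref{cor:mla} do not depend on it.

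\subsection{Our Techniques}

By minimax, we may assume that the input is drawn from a known distribution. The algorithm on an HST then has three ingredients.

\begin{enumerate}
\item The servers follow a \emph{base trajectory} that tracks the posterior distribution of the optimal solution. It leaves a subtree empty only about as often as the optimum does. Requests in empty subtrees are served by excursions.

\item An excursion into an empty subtree should also serve requests that are not yet due. Each node keeps a \emph{horizon}, a quantile of the next time at which the node will have to be visited anyway. An excursion through the node serves everything below it that is due before the horizon. A horizon is changed only when the posterior has moved by a fixed margin, and an upcrossing argument shows that it is rarely extended.

\item A node is also subject to the horizons of its ancestors. Accounting for them one by one would lose a factor of the depth. We choose the quantile of a node according to the largest power of two dividing its depth. Then only logarithmically many ancestors can hold the latest horizon. On an HST only $O(\log n)$ levels matter at a time, which gives the $\log\log n$ factors.
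\end{enumerate}

For the lower bound, the optimum walks along many long tracks, one after another. Requests on later tracks are released early, close to the current tracks. Usually the optimum reaches the later tracks in time and serves these requests for free. With small probability it does not, and then it picks them up by short detours in advance. An online algorithm has to pay for the detours every time, or else occasionally make a separate expensive trip. We repeat this at many distance scales. The difficulty is to stop the algorithm from collecting the requests of all scales in one extra walk. We do so by twisting the links between tracks, so that a walk must backtrack in order to collect at two nearby scales.

\subsection{Roadmap}

We fix the model in \S\ref{sec:prelim} and construct the base trajectory in \S\ref{sec:base}. The excursion algorithm is in \S\ref{sec:algo} and its analysis is in \S\ref{sec:analysis}. The lower bound, in \S\ref{sec:lb}, can be read on its own. We list the remaining gaps in \S\ref{sec:open}.

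\subsection{Related Work}

Two special cases of \ksertw{} have better bounds than Theorem~\ref{thm:main}. For $k=1$, Touitou~\cite{Tou23} gave a deterministic $O(\log n)$-competitive algorithm. For weighted paging, the ratio $O(\log k\log n)$ of~\cite{GKP20} was recently improved to $O(\log k)$~\cite{NT26,BDT26}. Our division into a base trajectory and excursions follows the one that Naor and Tsachor~\cite{NT26} make for paging. Working with the posterior of a hidden optimum, and then applying minimax and compactness, is the approach of~\cite{OAI26}. Hysteresis is used for a different purpose in~\cite{CC26}.

Multi-level aggregation was studied online by Bienkowski et al.~\cite{B16}. With deadlines, its known ratios are $D$ (see~\cite{ACKPZ26}) and logarithmic in the size of the tree~\cite{AT20}. The nested sets of Claim~\ref{cl:marks} are the rounding used in its offline $2$-approximation~\cite{B09,B16}.

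To our knowledge, super-constant lower bounds for one server were known only when deadlines are hidden~\cite{AGGP17,Tou25}, or for a restricted class of lazy algorithms~\cite{DT25}. The recursion in our lower bound is inspired by those for set cover with delay~\cite{ACKT20,Tou21}. Those constructions use arbitrary set systems, and the new part here is the metric.

\section{Preliminaries}\label{sec:prelim}

Time consists of steps $1,2,\dots$. At the start of step $b$, finitely many requests $(p,[b,e])$ with $e\ge b$ are revealed. In each step the servers may make any finite number of moves. A request is served if a server occupies $p$ at some moment of a step in $[b,e]$. It is \emph{pending} from its release until it is served. An algorithm is $\rho$-competitive if it serves all requests and has expected cost at most $\rho\cdot\OPT+c_0$ on every finite input fixed in advance. Here $c_0$ depends only on the metric and $k$.

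In~\cite{GKP21} all endpoints of windows are distinct. That is a special case of our model. Our lower bound transfers to it by splitting each step into substeps, with all releases before all deadlines.

\paragraph{HSTs.} All leaves of an HST have the same depth. A non-root node $v$ has weight $w_v$ proportional to $\tau^{-\mathrm{depth}(v)}$. The distance between two distinct leaves is the weight of a child of their lowest common ancestor. At a constant loss we may take $\tau$ to be any large constant. We say that a request or a server is \emph{below} $v$ if it is at a leaf of $v$'s subtree. A node is \emph{empty} if no server is below it. Since weights decrease geometrically,
\begin{equation}\label{eq:exit}
\text{a move of length $d$ exits the subtrees of nodes of total weight at most $2d$.}
\end{equation}

\subsection{Reducing to a Known Distribution}

\begin{lemma}[Minimax]\label{lem:minimax}
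Suppose that for every $T$, and every distribution on inputs with windows inside $[1,T]$, some online algorithm serves all requests at expected cost at most $\rho\,\E[\OPT]+c_0$. If $\rho$ and $c_0$ do not depend on $T$ or on the distribution, then there is a $\rho$-competitive randomized algorithm.
\end{lemma}

\begin{proof}
In a step, only the set of visited points and the final configuration matter, so there are finitely many actions. For fixed $T$ there are finitely many inputs, after merging identical requests. There are also finitely many deterministic algorithms that serve all of these inputs. (An algorithm designed for a distribution is extended outside its support by serving all pending requests.) The minimax theorem gives a mixture with expected cost at most $\rho\cdot\OPT+c_0$ on each of these inputs.

Now describe a randomized algorithm by its distribution over actions after each history. These descriptions form a compact product of simplices. For each input, feasibility and the cost bound define a closed subset. Any finitely many of these subsets intersect, so they all do.
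\end{proof}

Until \S\ref{sec:lb} we fix $T$ and such a distribution. Let $\cF_t$ be the information in the requests released up to step $t$.

\subsection{Checkpoints and Marks}

The following definitions make sense on any rooted tree. For a non-root node $v$, set $d_0=0$, and let $d_j$ be the earliest deadline among the requests below $v$ released after step $d_{j-1}$. The steps $d_1<d_2<\cdots$ are the \emph{checkpoints} of $v$. Whether $t$ is a checkpoint is determined by $\cF_t$. Each interval $(d_{j-1},d_j]$ contains the window of a request below $v$, and each such window contains a checkpoint.

We also need a nested version of these sets. The root has the set of \emph{marks} $\{1,\dots,T\}$. Going down the tree, the marks of $v$ are chosen as follows: for each checkpoint $d$ of $v$, take the last mark of the parent that is at most $d$ and the first that is at least $d$, when they exist. Finally, give every node the extra mark $T+1$. Marks depend on the future, and the algorithm uses only their conditional distribution.

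\begin{claim}[Marks]\label{cl:marks}
For each non-root node $v$:
\begin{enumerate}
\item[(a)] every mark of $v$ is a mark of its parent;
\item[(b)] the window of every request below $v$ contains a mark of $v$;
\item[(c)] a subinterval of $[1,T]$ with $c$ checkpoints of $v$ contains at most $2c+2$ marks of $v$.
\end{enumerate}
\end{claim}

\begin{proof}
Part (a) is immediate. A window below $v$ contains a checkpoint $d$ and, by induction, a mark of the parent. It therefore contains one of the two marks chosen for $d$, which gives (b). For (c), checkpoints outside the interval can contribute only the first and the last mark of the parent inside it.
\end{proof}

\section{The Base Trajectory}\label{sec:base}

We use two known results. The first is the dominated tree allocation theorem of~\cite[\S3]{OAI26}.

\begin{theorem}[Allocation \cite{OAI26}]\label{thm:alloc}
Consider an HST whose $\tau$ is at least a suitable absolute constant, and a finite probability space with a filtration $(\cF_t)_{t\le T}$. Let $X_t$ be a trajectory of $k\ge2$ servers on the leaves, not necessarily adapted. Suppose that for each $t$, some leaf determined by $\cF_t$ is occupied in $X_t$ with probability one. Then there are $\cF_t$-measurable amounts $q_v(t)\ge0$ such that $q_{\mathrm{root}}=k$, each $q_v$ is at least the sum of the amounts of its children, and
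\begin{enumerate}
\item[(a)] $\E\sum_t\sum_{v\ne\mathrm{root}} w_v|q_v(t)-q_v(t-1)|\le O(\log k)\,\E[\mov(X)]+c_1$, where $\mov(X)$ is the total movement of $X$, and $c_1$ depends only on the tree and $k$;
\item[(b)] $q_v(t)\ge 1-4\Pr[v\text{ is empty in }X_t\mid\cF_t]$ for all $v$ and $t$.
\end{enumerate}
\end{theorem}

The theorem in~\cite{OAI26} records (b) only for the surely occupied leaf. The general form is a consequence of the invariant that the construction maintains at every node, displayed in \S3.1 of that paper:
\[
q_v\ \ge\ \sum_{a=1}^k l^{\beta_v}\bigl(\Pr[\text{fewer than $a$ servers of $X_t$ are below $v$}\mid\cF_t]\bigr).
\]
There $3\le\beta_v\le3.01$, and $l^\beta$ is a nonnegative convex function equal to $1-\beta p$ for $p\le1/24$. Hence $l^{\beta_v}(p)\ge1-4p$ on $[0,1]$, and the term $a=1$ gives (b).

The second result is the balanced rounding procedure of~\cite[\S5.2]{BBMN15}.

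\begin{theorem}[Rounding \cite{BBMN15}]\label{thm:round}
On an HST with $\tau>5$, let vectors $z(t)\in[0,1]^{\mathrm{leaves}}$ of sum $k$ arrive online, and let $z_v(t)$ be the sum below $v$. One can maintain online a random configuration with marginals $z(t)$ that always has $\lfloor z_v(t)\rfloor$ or $\lceil z_v(t)\rceil$ servers below each $v$. Its expected movement is $O(\sum_t\sum_vw_v|z_v(t)-z_v(t-1)|)$.
\end{theorem}

For a sequence of configurations $Z_t$, let $\miss_v(Z)$ be the number of checkpoints $t$ of $v$ at which $v$ is empty in $Z_t$.

\begin{lemma}[Base Trajectory]\label{lem:base}
There is a randomized online sequence of configurations $Z_t$ with
\[
\E[\mov(Z)]\le O(\log k)\,\E[\OPT]+c_2
\qquad\text{and}\qquad
\E\sum_vw_v\,\miss_v(Z)\le8\,\E[\OPT],
\]
where $c_2$ depends only on the tree and $k$.
\end{lemma}

\begin{proof}
Fix an optimal solution for each input, and let $X_t$ be its configuration at the end of step $t$. It has a server below $v$ at some moment of $(d_{j-1},d_j]$. If $v$ is empty in $X_{d_j}$, a server exited $v$'s subtree during that interval. By~\eqref{eq:exit}, $\sum_vw_v\,\miss_v(X)\le2\,\OPT$.

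Add a new branch at the root, and keep an extra server at its leaf. This leaf is surely occupied, so Theorem~\ref{thm:alloc} applies with $k+1$ servers. By (b), the new branch has amount at least $1$. Discard it and set $q_{\mathrm{root}}=k$.

The amount $q_u$ minus the amounts of $u$'s children is left over at node $u$. To put it on leaves, hang from each $u$ a new path ending in $k$ new leaves, one level below the original leaves. Fill these leaves in a fixed order with the leftover amount, at most one unit each. The total below each original node $v$ is still $q_v$. The leftover at $u$ changes by at most the total change at $u$ and its children, and weights decrease geometrically along the new path. So the movement grows by only a constant factor.

Apply Theorem~\ref{thm:round}, and place each server hanging from $u$ at a fixed original leaf below $u$. This does not increase distances or empty any original node. The resulting $Z_t$ has the claimed movement, and
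\[
\Pr[v\text{ is empty in }Z_t\mid\cF_t]\le\max\{0,1-q_v(t)\}\le4\Pr[v\text{ is empty in }X_t\mid\cF_t].
\]
Checkpoints are determined by $\cF_t$, so summing over them proves the second bound.
\end{proof}

\section{The Excursion Algorithm}\label{sec:algo}

Fix the random bits of $Z$, which are independent of the input. Then $Z_t$ is determined by $\cF_t$, and from now on ``empty'' refers to $Z_t$. The algorithm has an integer parameter $J\ge1$. Its definition and the main lemma apply to any rooted tree whose root is never empty.

\subsection{Horizons}

For a node $x$ and an integer $h$, let
\[
S_t(x,h):=\Pr[x\text{ has no mark in }(t,h]\mid\cF_t].
\]
This is nonincreasing in $h$. It equals $1$ for $h\le t$ and $0$ for $h=T+1$. By Claim~\ref{cl:marks}(a), it does not decrease when $x$ is replaced by a descendant.

The \emph{type} of $x$ is the largest $j\le J$ such that $2^j$ divides the depth of $x$. Set
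\[
\eps:=\frac1{6J+4},\qquad \theta_x:=\frac34-(3\cdot\mathrm{type}(x)+1)\,\eps .
\]
Then $[\theta_x-\eps,\theta_x+\eps]\subseteq[1/4,3/4]$.

\begin{defn}[Valid Horizons]
Each non-root node $x$ stores an integer \emph{horizon} $H(x)$, initially $0$. It is \emph{valid} at step $t$ if
\[
S_t(x,H(x))\le\theta_x+\eps\qquad\text{and}\qquad S_t(x,H(x)-1)\ge\theta_x-\eps .
\]
To \emph{reset} it is to set it to the least $h$ with $S_t(x,h)\le\theta_x$.
\end{defn}

A horizon is valid just after a reset, and a valid horizon lies in $[t+1,T+1]$.

\subsection{The Main Procedure}

In step $t$, move the servers to $Z_t$ and serve the requests at the occupied leaves. Then call $\Open(v,t+1)$ for each maximal empty node $v$ that has a pending request with deadline $t$ below it.

\medskip
\noindent\textbf{Procedure} $\Open(x,B)$.
\begin{enumerate}
\item If $H(x)$ is not valid, reset it.
\item Set $B_t(x):=\max\{B,H(x)\}$.
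\item If $x$ is a leaf, serve all its pending requests. Otherwise, call $\Open(y,B_t(x))$ for each child $y$ that has a pending request with deadline less than $B_t(x)$ below it.
\end{enumerate}

We say that $x$ is \emph{opened} at step $t$. The value of $H(x)$ at an opening always means its value after line~1. The bounds $B_t$ do not decrease on the way down, so:
\begin{equation}\label{eq:clean}
\parbox{0.85\linewidth}{if $x$ is opened at step $t$, all pending requests below $x$ with deadline less than $B_t(x)$ are served in step $t$.}
\end{equation}
In particular, every request is served by its deadline.

An opening of $g$ is \emph{near} if the maximal empty ancestor of $g$ is fewer than $2^J$ levels above $g$. (A node counts as its own ancestor.) Let $R(g)$ consist of the ancestors $x$ of $g$, fewer than $2^J$ levels above it, such that no node on the path from $x$ to $g$ has larger type than $x$. Two nodes of the same type $j<J$ on a path have a node of larger type between them. Also, $2^J$ consecutive depths include only one of type $J$. Hence $|R(g)|\le J+1$.

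\begin{claim}[Facts about $B_t$]\label{cl:B}
Suppose $g$ is opened at step $t$.
\begin{enumerate}
\item[(a)] $S_t(g,B_t(g))\le3/4$ and $S_t(g,B_t(g)-1)\ge1/4$.
\item[(b)] If the opening is near, then $B_t(g)=H(x)$ for some $x\in R(g)$ opened at step $t$.
\end{enumerate}
\end{claim}

\begin{proof}
The bound $B_t(g)$ is the largest horizon among the opened ancestors of $g$, and all of these horizons are valid. Let $x$ be the lowest ancestor attaining it. Then $S_t(g,B_t(g))\le S_t(g,H(g))\le3/4$ and $S_t(g,B_t(g)-1)\ge S_t(x,H(x)-1)\ge1/4$.

For (b), suppose a node $y$ on the path from $x$ to $g$ has larger type than $x$. By the choice of $x$ we have $H(y)\le H(x)-1$, so
\[
\theta_y+\eps\ge S_t(y,H(y))\ge S_t(x,H(x)-1)\ge\theta_x-\eps .
\]
This contradicts $\theta_y\le\theta_x-3\eps$.
\end{proof}

\section{Analysis Details}\label{sec:analysis}

A \emph{spell} of $g$ is a maximal interval of steps during which $g$ is empty. Let $\spells_g$ be the number of spells of $g$, and $\near_g$ the number of its near openings. Both upper bounds follow from one lemma, proved in \S\ref{sec:records} and \S\ref{sec:runs}.

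\begin{lemma}[Few Openings]\label{lem:open}
For every non-root node $g$,
\[
\E[\near_g]\le O(J^2)\cdot\E[\spells_g+\miss_g(Z)].
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hst}]
Choose $J=O(\log\log n)$ with $2^J\ge\log_2(2n)$. Suppose a maximal empty node $v$ is opened. Some server is below its parent. That server visits the opened leaves below $v$ in depth-first order and returns, at a cost of at most twice the weight of the opened nodes.

Each level has at most $n$ nodes. So the nodes at least $2^J$ levels below $v$ have total weight at most $2n\,\tau^{-2^J}w_v\le w_v$. The opening of $v$ itself is near. The total cost is therefore at most
\[
\mov(Z)+4\sum_gw_g\,\near_g .
\]
Every spell of $g$ after the first begins with a server exiting its subtree. By~\eqref{eq:exit}, $\sum_gw_g\,\spells_g\le\sum_gw_g+2\,\mov(Z)$. Lemmas~\ref{lem:open} and~\ref{lem:base} bound the expected cost by $O(J^2\log k)\,\E[\OPT]$ plus a constant depending only on the tree and $k$. Lemma~\ref{lem:minimax} finishes the proof.
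\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mla}]
In this problem the edge above node $g$ has an arbitrary weight $w_g$. A service buys a subtree containing the root, pays its weight, and serves the pending requests in it. Move the requests to leaves by adding edges of weight zero. Declare every non-root node empty at all times, take $J=O(\log D)$ with $2^J>D$, and buy the opened nodes.

All openings are near, each node has one spell, and $\miss_g$ is the number of checkpoints of $g$. Any solution buys $g$ in each interval $(d_{j-1},d_j]$, so $\OPT\ge\sum_gw_g\,\miss_g$. Now apply Lemma~\ref{lem:open}, and then Lemma~\ref{lem:minimax}, whose proof is unchanged.
\end{proof}

\subsection{Horizons Rarely Set Records}\label{sec:records}

A horizon may change many times as the posterior is refined. However, it rarely exceeds all of its earlier values.

\begin{claim}[Few Records]\label{cl:records}
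Condition on $\cF_t$, and fix a node $x$ and an integer $B\in(t,T+1]$. For $t\le s<B$, let $\mu_s$ be the maximum of $B$ and the values of $H(x)$ at the openings of $x$ in $[t,s]$. Call $s\in(t,B)$ a \emph{record} if $\mu_s>\mu_{s-1}$. The expected number of records is at most $2+4/\eps$.
\end{claim}

\begin{proof}
Let $V_s:=S_s(x,\mu_s)$ and $V'_s:=S_s(x,\mu_{s-1})$, and consider the sequence
\[
V_t,\ V'_{t+1},\ V_{t+1},\ V'_{t+2},\ \dots,\ V_{B-1}
\]
with values in $[0,1]$. We first bound its upward drift. Clearly $V_s\le V'_s$. Let $u^*$ be the last mark of $x$ that is at most $B$, or $0$ if there is none. Suppose $x$ has no mark in $(s+1,\mu_s]$. Then either it has none in $(s,\mu_s]$, or $u^*=s+1$, because $\mu_s\ge B$. Hence
\[
\E[V'_{s+1}\mid\cF_s]\le V_s+\Pr[u^*=s+1\mid\cF_s].
\]
The last terms have total expectation at most $1$.

Now use the usual upcrossing argument for an interval $[a,a+\eps]$. A gambler buys one unit when the sequence is at most $a$, and sells it when the sequence next is at least $a+\eps$. The gain is at least $\eps$ times the number of upcrossings, minus $1$. The expected gain is at most the total upward drift, which is at most $1$. So the expected number of upcrossings is at most $2/\eps$.

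Every record except possibly the first comes from a reset, since the new value differs from the one at the previous opening. Let $s<s'$ be consecutive records with $s$ not the first, and write $\theta=\theta_x$. The two resets give
\[
V_s\le\theta\qquad\text{and}\qquad V'_{s'}=S_{s'}(x,\mu_s)\ge S_{s'}(x,\mu_{s'}-1)>\theta .
\]
The horizon $\mu_s$ was found invalid at some step $r\in(s,s']$. So either $V'_r=S_r(x,\mu_s)>\theta+\eps$, or $V'_r\le S_r(x,\mu_s-1)<\theta-\eps$. In the first case, the part of the sequence from $V_s$ to $V'_{s'}$ upcrosses $[\theta,\theta+\eps]$. In the second, it upcrosses $[\theta-\eps,\theta]$. These parts are disjoint for different $s$. The number of records is thus at most $2$ plus the number of upcrossings of the two intervals.
\end{proof}

\subsection{Counting the Openings}\label{sec:runs}

Fix $g$. Let $t_1<t_2<\cdots$ be its near openings, and write $B_i:=B_{t_i}(g)$. The \emph{trigger} of $t_i$ is the pending request below $g$ with the earliest deadline when $g$ is opened, with ties broken in a fixed way. Its deadline is less than $B_i$.

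Call $t_i$ \emph{old} if it is in the same spell as $t_{i-1}$ and its trigger was released at or before step $t_{i-1}$. That trigger survived step $t_{i-1}$, so~\eqref{eq:clean} gives $B_i>B_{i-1}$. A \emph{run} consists of a near opening that is not old, together with the consecutive old ones that follow it. Let $U$ be the number of marks of $g$ that lie in its spells. By Claim~\ref{cl:marks}(c),
\begin{equation}\label{eq:U}
U\le2\,\miss_g(Z)+2\,\spells_g .
\end{equation}

\begin{claim}[Few Runs]\label{cl:fewruns}
The expected number of runs is at most $\E[\spells_g+4U]$.
\end{claim}

\begin{proof}
Suppose $t_i$ starts a run but is not the first near opening of its spell. Its trigger was then released after $t_{i-1}$. By Claim~\ref{cl:B}(a), with conditional probability at least $1/4$, node $g$ has no mark in $(t_i,B_i-1]$. The trigger's window contains a mark by Claim~\ref{cl:marks}(b), so in this event there is a mark in $(t_{i-1},t_i]$. These intervals are disjoint and lie in spells.
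\end{proof}

\begin{claim}[Short Runs]\label{cl:shortruns}
Condition on $\cF_t$, where $t$ is a near opening of $g$, and let $B=B_t(g)$. Let $Y$ be the number of openings of the same run in $(t,B)$. Then $\E[Y\mid\cF_t]\le K:=(J+1)(2+4/\eps)$.
\end{claim}

\begin{proof}
Let $t_i$ be an opening counted by $Y$, so that $B_i>B$. By Claim~\ref{cl:B}(b), $B_i=H(x)$ for some $x\in R(g)$ opened at $t_i$. We show that $t_i$ is a record for $x$.

Consider an opening of $x$ at a step $s\in[t,t_i)$, and choose $j\le i$ with $t_{j-1}\le s<t_j$. Since $t_j$ is old, its trigger was released by step $s$ and survived that step. By~\eqref{eq:clean}, the value of $H(x)$ at step $s$ is at most this trigger's deadline, which is less than $B_j\le B_i$. So $t_i$ is indeed a record. Now sum Claim~\ref{cl:records} over the at most $J+1$ nodes of $R(g)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:open}]
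Call a near opening $t$ \emph{good} if $g$ has a mark in $(t,B_t(g)]$ and $Y\le8K$. By Claim~\ref{cl:B}(a), Claim~\ref{cl:shortruns} and Markov's inequality, it is good with conditional probability at least $1/4-1/8=1/8$.

Split each run into pieces by cutting between $t_{i-1}$ and $t_i$ whenever $(t_{i-1},t_i]$ contains a mark of $g$. The number of pieces is at most the number of runs plus $U$. If $t$ is good, the later openings of its piece all come before the next mark, and hence before $B_t(g)$. There are at most $8K$ of them. So each piece has at most $8K+1$ good openings, and Claim~\ref{cl:fewruns} gives
\[
\E[\near_g]\le8(8K+1)\,\E[\spells_g+5U].
\]
The lemma follows from~\eqref{eq:U} and $K=O(J^2)$.
\end{proof}

\section{The Lower Bound}\label{sec:lb}

We first treat a single server.

\begin{theorem}[One Server]\label{thm:one}
For every integer $m\ge3$, there is a metric with $2^{O(m^3)}$ points on which every randomized algorithm for one server with time-windows has competitive ratio at least $m/122$.
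\end{theorem}

\subsection{The Metric}

Set $N=m^2$, $M=4^m$, $L=2^N$, and $s_\ell=2^{N-\ell}$ for $0\le\ell\le N$. A \emph{label} is a tuple $\lambda=(\lambda_1,\dots,\lambda_N)$ with $\lambda_\ell=(v_\ell,a_\ell)\in\{0,1\}\times\mathbb{Z}_M$. We use the shortest-path metric of the following graph.
\begin{itemize}
\item Each label $\lambda$ has a \emph{track}, which is a path of unit edges on the vertices $(x,\lambda)$, $0\le x\le L$.
\item A \emph{hub} is joined to every $(0,\lambda)$ by an edge of length $L$. We call these edges \emph{rungs of level $0$}, and give the hub the coordinate $x=0$.
\item Let $1\le\ell\le N$ and $x=(2j+1)s_\ell$. Suppose $\lambda$ and $\lambda'$ agree except that $\lambda_\ell=(0,a)$ and $\lambda'_\ell=(1,a+j)$. Then $(x,\lambda)$ and $(x,\lambda')$ are joined by a \emph{rung of level $\ell$}, of length $s_\ell/m$.
\end{itemize}
There are $1+(L+1)(2M)^N=2^{O(m^3)}$ vertices. Let $W:=L(2M)^N$ be the total length of the tracks. We may assume that the server walks along edges and serves the requests it passes.

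A \emph{block} of level $\ell$ is the set of all labels with given values of $\lambda_{\ell+1},\dots,\lambda_N$. For $\ell\ge1$ it splits into $2M$ blocks of level $\ell-1$, of which $M$ are \emph{left} ($v_\ell=0$) and $M$ are \emph{right} ($v_\ell=1$). The \emph{group} of such a block consists of the points $(x,\lambda)$ with $\lambda$ in a right sub-block and $x$ an odd multiple of $s_\ell$. Each of these points has \emph{price} $s_\ell$.

The groups of one level have total price $W/4$, so all groups together have price $NW/4$. The number $Q$ of blocks of positive level satisfies $QL\le W/M$.

\begin{claim}[Separation]\label{cl:sep}
Distinct points of a level-$\ell$ group are at distance at least $2s_\ell$.
\end{claim}

\begin{proof}
This is clear if their $x$-coordinates differ. Otherwise, a shorter path between them stays strictly within $s_\ell$ of their common coordinate $x$. The only rungs of level at most $\ell$ in that range are the level-$\ell$ rungs at $x$. These switch $\lambda_\ell$ between two fixed values, only one of which has $v_\ell=1$. So the two points agree in $\lambda_1,\dots,\lambda_\ell$. They are in the same block, and hence equal.
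\end{proof}

\subsection{The Requests}

A block of level $0$ is \emph{run} in one step, in which it releases nothing. A block of level $\ell\ge1$ is run in an interval of $(3M)^\ell$ steps, divided into thirds.
\begin{enumerate}
\item At the start of the interval, every point of its group is requested, with deadline at the end of the middle third.
\item The left sub-blocks are run one after another in the first third.
\item Independently of everything else, the block is \emph{late} with probability $1/m$. The right sub-blocks are run one after another in the last third if it is late, and in the middle third otherwise.
\end{enumerate}
The input is one run of the block of level $N$.

\begin{claim}[Offline Cost]\label{cl:opt}
Some solution that starts and ends at the hub has expected cost at most $4.5\,W$.
\end{claim}

\begin{proof}
When the level-$0$ block $\{\lambda\}$ is run, walk from the hub to the end of track $\lambda$ and back. This costs $4W$ in total, and serves the groups of all blocks that are not late. Each point in the group of a late block of level $\ell$ is joined by a level-$\ell$ rung to a track of a left sub-block. Serve it by a detour from that track, at $2/m$ times its price. The expected cost of the detours is $\frac1m\cdot\frac2m\cdot\frac{NW}4=\frac W2$.
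\end{proof}

A block of positive level is \emph{undecided} during its first third. The blocks undecided at a given step have distinct levels, and their groups have the following property:
\begin{equation}\label{eq:chain}
\parbox{0.85\linewidth}{if $i<\ell$ are two of these levels, all points of the level-$i$ group have the same value of $\lambda_\ell$, and this value has $v_\ell=0$.}
\end{equation}
The next lemma, proved in \S\ref{sec:collect}, says that although up to $m^2$ groups are undecided, a walk can collect price only at rate $O(m)$.

\begin{lemma}[Collection]\label{lem:collect}
Consider groups of distinct levels that satisfy~\eqref{eq:chain}. A walk of length $\Lambda$ visits points of these groups of total price at most $L+4m\Lambda$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Fix a deterministic algorithm, starting anywhere, and let $\ALG$ be its cost. Call a group point \emph{early} if it is visited while its block is undecided. The set of undecided blocks changes only when a block starts or its first third ends. So the steps at which it is nonempty split into at most $2Q$ intervals, on each of which it is constant. By Lemma~\ref{lem:collect}, the early points have total price at most $4m\,\ALG+2QL$.

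If a block is late, the algorithm must visit all non-early points of its group during the middle third. By Claim~\ref{cl:sep}, this costs at least twice their price, minus $L$. The middle thirds of late blocks are pairwise disjoint, since no sub-block is run in them. Whether a block is late is independent of the input up to the end of its first third, and hence of its set of early points. Therefore
\[
\E[\ALG]\ge\frac1m\Bigl(2\Bigl(\frac{NW}4-4m\,\E[\ALG]-2QL\Bigr)-QL\Bigr).
\]
This rearranges to $9\,\E[\ALG]\ge\frac1m\bigl(\frac{m^2}2-\frac5M\bigr)W\ge\frac{mW}3$. So $\E[\ALG]\ge mW/27$.

Repeating the input independently makes any additive constant negligible. Claim~\ref{cl:opt} and Yao's principle give a ratio of at least $m/(27\cdot4.5)\ge m/122$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Adding points that are never requested does not help an algorithm. The bound $\Omega(\log^2k)$ holds on some $(k+1)$-point metric even without windows~\cite{BCR23}, and it dominates when $n<2k$.

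For $n\ge2k$, take the graph above with at most $n-k+1$ vertices and $m=\Omega((\log n)^{1/3})$. Add $k-1$ points at distance $F$ from all other points, where $F$ is twice the total edge length of the graph. Request each new point in every step, with a one-step window. The optimum keeps $k-1$ servers there at no further cost.

A single server can simulate any $k$-server algorithm on this input at no greater cost. In a step in which some server moves to or from a new point, it tours the whole graph, at cost at most $F$. It ends the tour at a server in the graph, if there is one. In any other step all the new points stay occupied, so at most one server is in the graph, and its moves are copied. Now apply Theorem~\ref{thm:one}.
\end{proof}

\subsection{Proof of the Collection Lemma}\label{sec:collect}

A \emph{hit} of level $\ell$ is the walk's first visit to a point of the level-$\ell$ group. An \emph{$\ell$-arc} is the part of the walk between two consecutive hits of level $\ell$, and we give it price $s_\ell$. The first hits of the various levels have total price less than $L$. It remains to show that the arcs have total price at most $4m\Lambda$. We consider four kinds of arcs.

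\paragraph{Long arcs.} The $\ell$-arcs of length more than $ms_\ell$ have total price at most $\Lambda/m$. Over all $N=m^2$ levels, this is at most $m\Lambda$.

\paragraph{Arcs using a coarse rung.} Next consider the $\ell$-arcs that traverse a rung of level at most $\ell$. One traversal of a level-$i$ rung lies in at most one arc of each level $\ell\ge i$. These arcs have total price at most $2s_i$, which is at most $2m$ times the length of the rung. So arcs of this kind have total price at most $2m\Lambda$.

\medskip
Call the remaining arcs \emph{straight}. Along a straight $\ell$-arc, $\lambda_1,\dots,\lambda_\ell$ are constant and $v_\ell=1$. Its endpoints are distinct points of one group, so their $x$-coordinates differ by at least $2s_\ell$. By~\eqref{eq:chain}, it contains no hit of a level $i<\ell$. Consequently, any two straight arcs are nested or have disjoint interiors, and in a nested pair the inner arc has the larger level. A straight $\ell$-arc is \emph{covered} if it lies inside a straight $i$-arc with $\ell-m\le i<\ell$.

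\paragraph{Uncovered straight arcs.} The uncovered arcs containing a given edge traversal have levels more than $m$ apart, so there are at most $m$ of them. Each has price at most half its length. Their total price is at most $m\Lambda/2$.

\paragraph{Covered straight arcs.} The \emph{$\ell$-breakpoints} of the walk are its hits and rung traversals of level at most $\ell$. The coordinate $x$ is constant along a rung, so each breakpoint has a well-defined coordinate. Let $V_\ell$ be the sum of the absolute changes of $x$ between consecutive $\ell$-breakpoints, with $V_\ell=0$ for $\ell<0$. Then $V_\ell$ is nondecreasing in $\ell$, and $V_N\le\Lambda$.

\begin{claim}[Backtracking]\label{cl:back}
The covered $\ell$-arcs have total price at most $(V_\ell-V_{\ell-m})/2$.
\end{claim}

\begin{proof}
We may assume that one of the given groups has level $\ell$. Let $A$ be a straight $i$-arc with $\ell-m\le i<\ell$. Along $A$, consider
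\[
\varphi:=a_\ell-v_\ell\cdot\frac{x-s_\ell}{2s_\ell}\pmod M .
\]
Rungs preserve $\varphi$; for those of level $\ell$ this is how the labels were matched. Track edges change it only when $v_\ell=1$. By~\eqref{eq:chain}, it has the same value at both ends of $A$. So the signed change of $x$ accumulated in $A$ while $v_\ell=1$ is a multiple of $2s_\ell M$. But $A$ has length at most $ms_i\le m2^ms_\ell<2s_\ell M$. Hence this signed change is zero.

The $\ell$-breakpoints cut $A$ into pieces with constant $v_\ell$. We have just seen that the pieces with $v_\ell=0$ account for the whole net change $\delta_A$ of $x$ along $A$. Each straight $\ell$-arc inside $A$ is one of the pieces with $v_\ell=1$, and it changes $x$ by at least twice its price. So the absolute changes over all the pieces sum to at least
\[
|\delta_A|+2\cdot(\text{price of the straight $\ell$-arcs inside }A).
\]

Now take the maximal such arcs $A$. They have disjoint interiors and contain all the covered $\ell$-arcs. Their interiors contain no $(\ell-m)$-breakpoints. Start with the $(\ell-m)$-breakpoints and insert the endpoints of these arcs, which does not decrease the sum of absolute changes. Then insert the $\ell$-breakpoints inside each $A$. This raises the sum by at least twice the price of the covered $\ell$-arcs. All inserted points are $\ell$-breakpoints, so the result is at most $V_\ell$.
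\end{proof}

Summing Claim~\ref{cl:back} over $\ell$ telescopes to at most $mV_N/2\le m\Lambda/2$. The four kinds of arcs therefore have total price at most $(m+2m+m/2+m/2)\Lambda=4m\Lambda$. This proves Lemma~\ref{lem:collect}. \qed

\section{Closing Remarks}\label{sec:open}

Our bounds do not match exactly. For $k$ polynomial in $n$ the gap is $(\log\log n)^2$. It comes entirely from Lemma~\ref{lem:open}, and a constant in that lemma would also give a constant ratio for multi-level aggregation with deadlines. For constant $k$, we have not determined the exponent of $\log n$, which lies between $1/3$ and $1$. We also do not know whether the upper bounds can be attained in polynomial time, or whether they extend to general delay functions. The lower bound does apply to delay functions, since a deadline is a delay that jumps from zero to infinity.

\end{document}
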